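\documentclass{amsproc}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\def\Real{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\co}{\mathfrak{co}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Dd}{\mathcal{D}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\let\leq=\leqslant
\let\geq=\geqslant

\begin{document}

\title{Recurrent Weyl spaces of arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify locally the non-closed Weyl manifolds with recurrent curvature tensor in every signature and every dimension $n\geq3$. This extends the Lorentzian classification of Dikarev, Galaev and Schneider. There are six families, and three of them have no Lorentzian members. Two of the new families are not conformally flat, and one of these consists of Einstein-Weyl structures of signature $(2,2)$. The curvature tensor is always weighted parallel, of weight $\frac52$, $3$ or $4$. For $n\geq5$ a structure is determined by one function of one variable and, in one family, a constant self-adjoint operator. We solve the local equivalence problem. In particular, the three-dimensional family previously described by two functions of one variable depends on only one. Finally, we show that the weaker condition $\nabla^2R=\Theta\otimes R$ gives no further non-closed structures away from the zeros of $R$. The proofs use no classification of holonomy algebras.
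\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a connected manifold of dimension $n\geq3$, and let $c$ be a conformal class of metrics of any signature on $M$. A torsion-free connection $\nabla$ makes $(M,c,\nabla)$ a Weyl manifold if
$$\nabla g=-2\omega_g\otimes g,\qquad g\in c,$$
for some 1-forms $\omega_g$. One pair $(g,\omega_g)$ determines the structure, and $\omega_{e^{2f}g}=\omega_g-df$. The 2-form $F=d\omega_g$ is therefore independent of $g$, and the structure is called closed if $F\equiv 0$. It is called recurrent if the curvature tensor of $\nabla$ satisfies
\begin{equation}\label{rec}
\nabla R=\theta\otimes R
\end{equation}
with a 1-form $\theta$, which is allowed to vanish.

A closed Weyl connection is locally a Levi-Civita connection, and the recurrent ones were described by Walker \cite{Walker}. General torsion-free connections with recurrent curvature were studied by Wong \cite{Wong62,Wong64}, and recurrent Weyl spaces were considered by Canfes and \"Ozde\u{g}er \cite{CO}. The work closest to this one is that of Dikarev, Galaev and Schneider \cite{DGS}, who found all non-closed recurrent Weyl structures of Lorentzian signature. Their main theorem says that for $n\geq4$ such a structure is locally given by
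\begin{equation}\label{DGSform}
h=(dt)^2+e^{2G}\Big(2d\bar v\,du+\sum_{i=1}^{n-3}(d\bar x^i)^2\Big),\qquad
\omega_h=-\partial_tG\,dt,\qquad e^{2G}=\frac{\psi'(t)}{(u+\psi(t))^2}.
\end{equation}
In particular, it is conformally flat. Their proof goes through the list of Lorentzian Weyl holonomy algebras from \cite{Dik}, and no such list is available in general signature.

Here we remove the restriction on the signature, and we also weaken \eqref{rec} to a second-order condition. Our starting point is the classical one \cite{Walker,Wong62}: the second Bianchi identity gives $\theta\wedge R=0$. This says nothing when $\theta\equiv0$, so in Section \ref{sec:hol} we first prove the following statement. For locally symmetric Lorentzian structures it appears in \cite{DGS}.

\begin{prop}\label{PropSemi}
If a Weyl structure of any signature satisfies $R(X,Y)\cdot R=0$ for all vectors $X,Y$ at a point, then $F=0$ at that point. In particular, a structure with $\nabla R=0$ or $\nabla^2R=0$ is closed.
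\end{prop}

In the same section we find all possible curvature tensors and holonomy algebras. In Section \ref{sec:local} we integrate the structure equations. To state the result, let $W$ be a vector space, possibly zero, with a scalar product $(\cdot,\cdot)$ of any signature. For a function $Q(t)$ put
$$h_Q=2\big(dy+(y^2+Q(t))dt\big)\big(dv-\tfrac12(x,x)dt\big)+(dx+yx\,dt,\;dx+yx\,dt),$$
where $t,y,v\in\Real$ and $x\in W$. Below, $z$ and $u$ are further real coordinates.

\begin{theorem}\label{ThLocal}
Let $(M,c,\nabla)$ be a non-closed recurrent Weyl manifold of dimension $n\geq3$ and of any signature. After replacing $c$ by $-c$ if necessary, the structure belongs to exactly one of the following families, the same one near every point. In the first four, it is defined by $\omega_h=y\,dt$ and the metric
\begin{align*}
&{\rm I.}&&n\geq4,&&h=(dt)^2+h_Q,\\
&{\rm II.}&&n\geq4,&&h=2dt\,dz+2yz\,(dt)^2+h_Q,\\
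&{\rm III.}&&n\geq5,&&h=2dt\,dz+(Bx,x)(dt)^2+h_Q,\\
&{\rm IV.}&&n=3,&&h=2dt\,dz+(dy)^2+\big(yz+\tfrac1{12}y^4+P(t)\big)(dt)^2.
\end{align*}
Here $Q$ and $P$ are smooth functions, and $B$ is a constant trace-free self-adjoint operator on $W$. In the other two, it is defined by $\omega_g=-\partial_tG\,dt$ and the metric
\begin{align*}
&{\rm I}_0.&&n=3,&&g=(dt)^2+2e^{2G}du\,dv,\\
&{\rm III}_0.&&n=4,&&g=2dt\,dz+2e^{2G}du\,dv,
\end{align*}
where $G=G(t,u)$ and $\partial_t\partial_uG$ has no zeros. Conversely, every choice of these data defines a non-closed recurrent Weyl structure.
\end{theorem}

Thus there are no examples of definite signature. The Lorentzian ones are ${\rm I}_0$, IV, and I with Euclidean $W$; these are the structures of \cite{DGS}. Indeed, the substitution
$$y=-\partial_tG,\qquad x=e^G\bar x,\qquad v=-\bar v+\tfrac12(\bar x,\bar x)\,\partial_uG$$
turns \eqref{DGSform} into I, with $2Q$ equal to the Schwarzian derivative of $\psi$. The families II, III and ${\rm III}_0$ require a totally isotropic plane.

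One of the conclusions of \cite{DGS} survives in every signature: the curvature is weighted parallel, in the following sense.

\begin{prop}\label{PropWeight}
Let $w=3$ for the families {\rm I}, ${\rm I}_0$, {\rm II}, let $w=4$ for {\rm III}, ${\rm III}_0$, and let $w=\frac52$ for {\rm IV}. If $M$ is simply connected, then $\theta=-w\omega_h$ for a metric $h\in c$, which is unique up to a constant factor.
\end{prop}

For the families I--IV this is the metric $h$ of Theorem \ref{ThLocal}. Because of this, very little freedom is left in the coordinates. By a local isomorphism we mean a local diffeomorphism preserving $c$ and $\nabla$. In Section \ref{sec:equiv} we prove the next theorem, and we also treat the family ${\rm III}_0$. The family ${\rm I}_0$ is treated in \cite{DGS}.

\begin{theorem}\label{ThEquiv}
Consider two structures from the same family {\rm I--IV}, with the same space $W$, and mark the data of the second one by a tilde. A local isomorphism taking a point $o$ to a point $\tilde o$ exists if and only if there are constants $\lambda\neq0$ and $\lambda_0$ such that
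$$\tilde t(\tilde o)=\lambda t(o)+\lambda_0,\qquad \tilde y(\tilde o)=\lambda^{-1}y(o),$$
and the following holds for $t$ near $t(o)$:
\begin{itemize}
\item for {\rm I} and {\rm II}, $Q(t)=\lambda^2\tilde Q(\lambda t+\lambda_0)$;
\item for {\rm III}, $Q(t)=\lambda^2\tilde Q(\lambda t+\lambda_0)$ and $B=\lambda^2O^{-1}\tilde BO$ for an isometry $O$ of $W$;
\item for {\rm IV}, $P(t)=\lambda^4\tilde P(\lambda t+\lambda_0)$ and $\tilde z(\tilde o)=\lambda^{-3}z(o)$.
\end{itemize}
\end{theorem}

For the family IV this corrects a statement of \cite{DGS}, where two functions of one variable are needed; see the end of Section \ref{sec:equiv}. Section \ref{sec:special} shows how the general picture differs from the Lorentzian one.

\begin{cor}\label{CorSpecial}
The structures of Theorem \ref{ThLocal} have the following properties.
\begin{itemize}
\item[1.] Those from {\rm I} and {\rm II} are conformally flat. Those from {\rm III} and ${\rm III}_0$ are nowhere conformally flat.
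\item[2.] The Einstein-Weyl structures among them are exactly those from {\rm IV} and ${\rm III}_0$.
\item[3.] A structure from {\rm I}, {\rm II} or {\rm III} is locally homogeneous if and only if $y$ has no zeros on its domain, $Q=0$ and, for {\rm III}, $B$ is nilpotent. No structure from {\rm IV} is locally homogeneous.
\end{itemize}
\end{cor}

Every recurrent structure satisfies
\begin{equation}\label{rec2}
\nabla^2R=\Theta\otimes R
\end{equation}
for a covariant 2-tensor field $\Theta$. For Levi-Civita connections of indefinite metrics, \eqref{rec2} is strictly weaker than \eqref{rec}; see the survey \cite{Sen24}. In Section \ref{sec:second} we show that the non-closed case is more rigid.

\begin{theorem}\label{ThSecond}
Let a non-closed Weyl manifold of dimension $n\geq3$ and of any signature satisfy \eqref{rec2}. Then the open set where $R\neq0$ is dense, and each of its components is a non-closed recurrent Weyl manifold. Hence it is described by Theorem \ref{ThLocal}.
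\end{theorem}

For Riemannian metrics, recurrence of every order was recently treated by Senovilla \cite{Sen26}. We do not know whether Theorem \ref{ThSecond} holds for orders greater than two.

\section{The curvature tensor and the holonomy algebra}\label{sec:hol}

Let $V$ be a real vector space of dimension $n\geq3$ with a scalar product $(\cdot,\cdot)$. We identify $\wedge^2V$ with $\so(V)$ by $(X\wedge Y)Z=(X,Z)Y-(Y,Z)X$, and we write $\co(V)=\Real\id\oplus\,\so(V)$. A dot denotes the natural action of $\co(V)$ on tensors. For $\nu\in V^*$ put
$$K^\nu_X=\nu(X)\id+\nu^\sharp\wedge X,\qquad\text{so that}\qquad K^\nu_XY=K^\nu_YX.$$
Two Weyl connections of the same conformal class differ by a tensor field of this form.

An algebraic curvature tensor is an element $R\in\wedge^2V^*\otimes\co(V)$ satisfying the first Bianchi identity. We write $F(X,Y)\id$ for the scalar part of $R(X,Y)$, and we define $\Phi\in\so(V)$ by $(\Phi X,Y)=F(X,Y)$. For the curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ of a Weyl connection, this $F$ is $d\omega_g$. The rank of $R$ is the dimension of the span of its values.

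\medskip

{\bf Proof of Proposition \ref{PropSemi}.}
We use the invariant scalar product $\langle\xi,\xi'\rangle=-\frac12\tr\xi\xi'$ on $\so(V)$. It satisfies $\langle\xi,X\wedge Y\rangle=(\xi X,Y)$. Regarding $R$ as a map on $\wedge^2V=\so(V)$, write
$$R(\xi)=\langle\Phi,\xi\rangle\id+L\xi,\qquad L:\so(V)\to\so(V).$$
Put $\delta=\ad_\Phi$ and $\Pi\xi=\langle\Phi,\xi\rangle\Phi$. Then $\delta^*=-\delta$, $\Pi^*=\Pi$ and $\delta\Pi=\Pi\delta=0$. The tensor
$$\tfrac12\big(K^{F(X,\cdot)}_Y-K^{F(Y,\cdot)}_X\big)=F(X,Y)\id+\tfrac12\delta(X\wedge Y)$$
satisfies the Bianchi identity. Its difference with $R$ takes values in $\so(V)$, so it is symmetric in pairs. Thus $L-\frac12\delta$ is self-adjoint, that is, $L^*=L-\delta$.

The hypothesis gives $R(\xi)\cdot F=0$. Since $\id\cdot F=-2F$, this reads $[L\xi,\Phi]=2\langle\Phi,\xi\rangle\Phi$. This identity and its adjoint are
\begin{equation}\label{deltaL}
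\delta L=-2\Pi,\qquad L\delta=\delta^2+2\Pi.
\end{equation}
Computing $\delta L\delta$ in two ways gives $\delta^3=0$.

Suppose that $\Phi\neq0$. Then $\Phi$ is a non-zero nilpotent element of the semisimple Lie algebra $\so(V)$. By the Jacobson-Morozov theorem there are $H,\Phi'\in\so(V)$ with
$$[H,\Phi]=2\Phi,\qquad [H,\Phi']=-2\Phi',\qquad[\Phi,\Phi']=H.$$
The operator $H\neq0$ is diagonalizable with integer eigenvalues, so
$$m:=-\langle\Phi,\Phi'\rangle=\tfrac14\tr H^2>0.$$
Since $H=\delta\Phi'$, we have $\langle\Phi,H\rangle=0$, and \eqref{deltaL} gives
$$R(H)=L\delta\Phi'=-2(1+m)\Phi.$$
Hence $\Phi\cdot R=0$ by the hypothesis, and so $\delta L=L\delta$. Applying both sides to $\Phi'$, we get $2m=-2(1+m)$. This contradicts $m>0$. \qed

\medskip

We now define four types of model tensors. For each type, $V$ is the orthogonal sum of a subspace $W$ and the span of the vectors in the table. The products of these vectors that are not listed are zero.
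$$
\begin{array}{c|c|c|c|c|c|c|c}
\text{type}&n&\text{vectors}&\text{products}&k&l&w=k+l&\text{rank}\\\hline
{\rm I}&\geq3&p,\ q,\ b=T&(p,q)=(b,b)=1&1&2&3&n-2\\
{\rm II}&\geq4&p,\ q,\ b,\ T&(p,q)=(b,T)=1&1&2&3&n-2\\
{\rm III}&\geq4&p,\ q,\ b,\ T&(p,q)=(b,T)=1&2&2&4&n-3\\
{\rm IV}&3&p=q,\ b,\ T&(p,p)=(b,T)=1&3/2&1&5/2&2
\end{array}
$$
For type III let $B$ be a trace-free self-adjoint operator on $W$, extended by zero to $W^\perp$. For the other types let $B=0$. Put $\alpha=(p,\cdot)$, $\tau=(b,\cdot)$ and
\begin{equation}\label{model}
\begin{gathered}
SX=(1-k)\big((T,X)p+(p,X)T\big)+BX,\qquad A(X)=K^\alpha_X+SX\wedge b,\\
R_0(X,Y)=\tau(Y)A(X)-\tau(X)A(Y).
\end{gathered}
\end{equation}
The scalar part of $R_0$ is $F=\alpha\wedge\tau$. We will use the notation
$$D=\ker\tau,\qquad N=\ker F=\{p,b\}^\perp,\qquad E=A(q),\qquad \g=A(D).$$
Thus $D=\Real q\oplus N$, and $\g$ is the span of the values of $R_0$.

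\begin{lem}\label{LemModel}
The tensor $R_0$ is an algebraic curvature tensor of the rank given in the table, and
$$R_0(X,Y)\cdot R_0=-wF(X,Y)R_0.$$
\end{lem}

\begin{proof}
The tensor $R_0$ vanishes on $D\times D$, and $R_0(X,T)=A(X)$ for $X\in D$. So the Bianchi identity says that $A(X)Y$ is symmetric in $X,Y\in D$. This is clear from
\begin{equation}\label{product}
A(X)Y=\alpha(X)Y+\alpha(Y)X-(X,Y)p+(SX,Y)b,\qquad X,Y\in D.
\end{equation}
Since $Sb=(1-k)p$, we also have
\begin{equation}\label{tauA}
\tau\circ A(X)=k\alpha(X)\tau,\qquad X\in D.
\end{equation}
The operator $E=\id+p\wedge q+(1-k)T\wedge b$ is diagonal:
\begin{equation}\label{eigen}
Eq=lq,\quad Ep=(2-l)p,\quad ET=kT,\quad Eb=(2-k)b,\quad E|_W=\id.
\end{equation}
On $N$ the map $A$ is given by $A(x)=p\wedge x+Bx\wedge b$ for $x\in W$, by $A(p)=0$ for types I--III, and by $A(b)=(2-k)p\wedge b$ for types II--IV. This gives the ranks. It also gives, for $X,Y\in N$,
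\begin{equation}\label{onN}
[A(X),A(Y)]=0,\quad A(A(X)Y)=0,\quad A(EX)=\tfrac l2A(X),\quad [E,A(X)]=-\tfrac l2A(X).
\end{equation}
Here the first equality uses the self-adjointness of $B$, and the second uses $A(X)Y=-(X,Y)p+(BX,Y)b$. Taking each of $X,Y$ equal to $q$ or in $N$, we obtain
$$[A(X),A(Y)]-A(A(X)Y)=-l\alpha(X)A(Y),\qquad X,Y\in D.$$
If $\xi\in\co(V)$ preserves $D$, then $\xi\cdot R_0$ vanishes on $D\times D$, and
\begin{equation}\label{action}
(\xi\cdot R_0)(Y,T)=[\xi,A(Y)]-A(\xi Y)-\tau(\xi T)A(Y),\qquad Y\in D.
\end{equation}
Together with \eqref{tauA}, this shows that $A(X)\cdot R_0=-(k+l)\alpha(X)R_0$ for $X\in D$.
\end{proof}

\begin{lem}\label{LemAlg}
Let $R$ be an algebraic curvature tensor with $F\neq0$. Suppose that $\tau\wedge R=0$ for some covector $\tau\neq0$, and that $R(X,Y)\cdot R\in\Real R$ for all $X,Y$. Then, after changing the sign of the scalar product if necessary, $R$ is one of the tensors \eqref{model}. If the rank of $R$ is at least $2$, then $\tau$ is unique up to a factor.
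\end{lem}

\begin{proof}
{\bf Rank one.} Here $R=F\otimes E$ with $E+E^*=2\id$. The form $F$ is decomposable, since $\tau\wedge F=0$. By the Bianchi identity, $E$ annihilates the $(n-2)$-dimensional space $\ker F$. The spaces $\ker E$ and $\ker E^*=\ker(E-2\id)$ are totally isotropic and have equal dimensions. Hence $n\leq4$ and $\ker E=\ker F$.

If $n=4$, these spaces are complementary planes. Choose a basis $p,b$ of the first with $\Phi=p\wedge b$, and the dual basis $q,T$ of the second. We get type III. If $n=3$, they are lines spanned by vectors $p,q$ with $(p,q)=1$, and $E=\id$ on the orthogonal line $\Real b$. After choosing the sign and rescaling, $(b,b)=1$ and $\Phi=p\wedge b$. We get type I.

\smallskip
{\bf Rank at least two.} If $\tau'\wedge R=0$ for a covector $\tau'$ independent of $\tau$, then $R$ is divisible by $\tau\wedge\tau'$ and has rank one. So the line $\Real\tau$ is unique. For a value $\xi$ of $R$ we have $(\xi\cdot\tau)\wedge R=0$, and hence $\xi$ preserves $D=\ker\tau$.

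The tensor $R$ vanishes on $D\times D$. It is determined by the map $A(X)=R(X,T)$, $X\in D$, where $T$ is any vector with $\tau(T)=1$. Put $b=\tau^\sharp$. Choose a covector $\alpha=(p,\cdot)$ such that the scalar part of $A(X)$ is $\alpha(X)\id$. Note that $\alpha|_D\neq0$.

The trilinear form $((A(X)-K^\alpha_X)Y,Z)$ on $D$ is symmetric in $X,Y$ and skew in $Y,Z$, so it is zero. Hence
$$A(X)=K^\alpha_X+SX\wedge b$$
for a linear map $S:D\to V/\Real b$. By the Bianchi identity, $S(X,Y):=(SX,Y)$ is a symmetric form on $D$, and \eqref{product} holds. The map $A$ is unchanged under
\begin{equation}\label{shift}
(p,\,S)\mapsto\big(p+sb,\ S+s(\cdot,\cdot)\big),\qquad s\in\Real.
\end{equation}
The invariance of $D$ means that
\begin{equation}\label{Dinv}
(b,b)S(X,Y)=(p,b)(X,Y),\qquad X,Y\in D.
\end{equation}
Formula \eqref{action} applies to $R$. With $\xi=A(X)$ and $Y=X$ it gives a linear form $\lambda$ on $D$ such that
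\begin{equation}\label{square}
A(A(X)X)=\lambda(X)A(X),\qquad X\in D.
\end{equation}

If $(b,b)\neq0$, we achieve $(p,b)=0$ by \eqref{shift}. If $(b,b)=0$, then $(p,b)=0$ by \eqref{Dinv}, because $D$ is not totally isotropic. In both cases the scalar part of \eqref{square} is
\begin{equation}\label{scalar}
\big(2\alpha(X)-\lambda(X)\big)\alpha(X)=(p,p)(X,X),\qquad X\in D.
\end{equation}
In particular, either $(p,p)=0$ or the space $N=\{p,b\}^\perp$ is totally isotropic.

\smallskip
{\bf Case 1: $(b,b)\neq0$.} We may assume that $(b,b)=1$. By \eqref{Dinv}, $S=0$. If $(p,p)\neq0$, then $N$ would be non-zero, non-degenerate and totally isotropic. So $p$ is isotropic, and $R$ has type I.

\smallskip
{\bf Case 2: $(b,b)=0$, $(p,p)\neq0$.} The radical of $N$ is $\Real b$, so $N=\Real b$ and $n=3$. By choosing the sign and rescaling $\tau$, we may assume that $(p,p)=1$. Then \eqref{scalar} gives $\lambda=\alpha$. For $X=yp+zb$, equation \eqref{square} becomes $(yz+S(X,X))A(b)=0$. Since the rank is $2$, we have $A(b)\neq0$. Thus $S(X,X)=-yz$, which is type IV.

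\smallskip
{\bf Case 3: $(b,b)=(p,p)=0$.} The vectors $p,b$ span a totally isotropic plane. Now \eqref{scalar} gives $\lambda=2\alpha$, and \eqref{square} becomes
$$(X,X)A(p)=S(X,X)A(b),\qquad X\in D.$$
If $A(b)\neq0$, then $S$ is a multiple of the scalar product on $D$. We remove it by \eqref{shift} and get type II.

If $A(b)=0$, then also $A(p)=0$. By \eqref{product}, $S(b,\cdot)=-\alpha$ and $S(p,\cdot)=0$ on $D$. So $S$ induces a form on the non-degenerate space $N/(\Real p+\Real b)$, and we make this form trace-free by \eqref{shift}. Choose an isotropic $q\in D$ with $(p,q)=1$. Adding $\frac12S(q,q)b$ to $q$, we achieve $S(q,q)=0$. The space
$$W=\{X\in N\mid (X,q)=S(X,q)=0\}$$
is a complement of $\Real p+\Real b$ in $N$. Let $T$ be the isotropic vector orthogonal to $p$, $q$ and $W$ with $(b,T)=1$, and let $B$ be the operator of $S|_W$. Then $S$ agrees on $D$ with the form in \eqref{model} for $k=2$. We get type III.
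\end{proof}

By a frame at $o\in M$ we mean a linear isomorphism $f:V\to T_oM$ that pulls the metrics of $c$ back to positive multiples of $(\cdot,\cdot)$.

\begin{theorem}\label{ThHol}
Let $(M,c,\nabla)$ be non-closed and recurrent. After replacing $c$ by $-c$ if necessary, there is a tensor $R_0$ of the form \eqref{model} such that every point has a frame $f$ with $f^*R=R_0$. In such a frame the holonomy algebra is $\g=\Real E\ltimes A(N)$. Moreover, $d\theta=-wF$.
\end{theorem}

{\bf Proof of Theorem \ref{ThHol}.}
By \eqref{rec}, parallel transport along any curve takes $R$ to a positive multiple of $R$. In particular, $F$ has no zeros. The Ricci identity and the second Bianchi identity give
$$R(X,Y)\cdot R=d\theta(X,Y)R,\qquad \theta\wedge R=0.$$
By Proposition \ref{PropSemi}, $\theta\neq0$ at some point, and Lemma \ref{LemAlg} provides the required frame there. We obtain frames at all other points by parallel transport and rescaling. By the Ambrose-Singer theorem, the holonomy algebra is the span of the values of $R_0$. The last claim follows from Lemma \ref{LemModel}. \qed

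\medskip
We call the frames with $f^*R=R_0$ adapted.

\section{The local form in arbitrary signature}\label{sec:local}

A local field of frames defines a $V$-valued coframe $e$ and a $\co(V)$-valued connection form $\Gamma$. The torsion is $de+\Gamma\wedge e$, and the curvature is $d\Gamma+\Gamma\wedge\Gamma$. The scalar part of $\Gamma$ is the 1-form $\omega_g$ of the metric $g=(e,e)$.

\medskip

{\bf Proof of Theorem \ref{ThLocal}.}
Let $R_0$ be as in Theorem \ref{ThHol}. The families I--IV will correspond to the tensors of these types of rank at least two. The families ${\rm I}_0$ and ${\rm III}_0$ will correspond to those of rank one. The six cases are distinguished by the rank, by $w$, and by whether $\tau$ is isotropic.

\smallskip
{\bf Rank at least two.} Let $(t,\zeta)\in\Real\times D$ and put $y=\alpha(\zeta)$. For a function $Q(t)$ define
\begin{equation}\label{coframe}
e=d\zeta+\big(T+\tfrac12A(\zeta)\zeta+Q(t)q\big)dt,\qquad \Gamma=A(\zeta)\,dt.
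\end{equation}
Then $\tau(e)=dt$, and $e$ is a coframe. The symmetry of \eqref{product} gives $de+\Gamma\wedge e=0$. So $\Gamma$ is the Weyl connection of the pair $h=(e,e)$, $\omega_h=y\,dt$. Its curvature is $A(d\zeta)\wedge dt$, which is the constant tensor $R_0$ in the frame dual to $e$. By Lemma \ref{LemModel},
\begin{equation}\label{thetah}
\nabla R=\Gamma\cdot R_0=-w\,\omega_h\otimes R.
\end{equation}
Thus \eqref{coframe} is non-closed and recurrent for every $Q$.

We now show that the given structure has the form \eqref{coframe} near any point $o$. By Lemma \ref{LemAlg}, the hyperplane $D$ is determined by the line $\Real R_0$. So it defines a parallel distribution $\Dd$ on $M$, and $\theta|_\Dd=0$. The leaves of $\Dd$ are totally geodesic. Along them $TM$ is flat and $R$ is parallel.

Take an adapted frame $\bar f_0$ at $o$ and the geodesic $\gamma$ with initial velocity $\bar f_0T$. Let $\bar f$ be the parallel frame along $\gamma$ that extends $\bar f_0$. Then $\bar f^*R=e^{-ws}R_0$ for a function $s$ along $\gamma$ that vanishes at $o$. Since $E\cdot R_0=-wR_0$, the frames $f=\bar f\circ\exp(sE)$ are adapted. Since $T$ is an eigenvector of $E$, we may choose a parameter $t$ on $\gamma$ with $d\gamma/dt=fT$. Then
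$$\frac{\nabla f}{dt}=y_0(t)\,f\circ E,\qquad y_0=\frac{ds}{dt}.$$
Introduce coordinates near $o$ by the map
$$(t,\zeta)\mapsto\exp_{\gamma(t)}f\big(\zeta-y_0(t)q\big),\qquad\zeta\in D.$$
The level sets of $t$ are the leaves, and $\zeta$ is an affine coordinate on each of them. Extend $f$ by parallel transport along the leaves. The resulting frames are adapted, and
$$e=d\zeta+U\,dt,\qquad\Gamma=\Lambda\,dt$$
for functions $U$ and $\Lambda$ with values in $V$ and $\co(V)$. On $\gamma$, where $\zeta=y_0q$, we have
\begin{equation}\label{initial}
U=T-y_0'q,\qquad\Lambda=y_0E=A(\zeta).
\end{equation}
For $X\in D$ the structure equations read
$$\partial_XU=\Lambda X,\qquad \partial_X\Lambda=R_0(X,U)=\tau(U)A(X).$$
Since $\Dd$ is parallel, $\Lambda$ preserves $D$. So $\tau(U)$ is constant on the leaves, and it equals $1$. Integrating the two equations with the initial values \eqref{initial}, we obtain \eqref{coframe} with $Q=-y_0'-\frac l2y_0^2$.

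It remains to compute $h=(e,e)$. For types I--III write $\zeta=vp+yq+zb+x$ with $x\in W$. By \eqref{product},
$$\tfrac12A(\zeta)\zeta=y^2q+yx-\tfrac12(x,x)p+\big((2-k)yz+\tfrac12(Bx,x)\big)b.$$
For type I the terms with $b$ are omitted from both formulas. This gives the metrics I--III. For type IV we have $\zeta=yp+zb$ and $A(\zeta)\zeta=y\zeta$, so
$$h=2dt\,dz+yz\,(dt)^2+\big(dy+(\tfrac12y^2+Q)dt\big)^2.$$
Taking $z+\frac16y^3+Qy-2Q'$ as the new coordinate $z$, we get the metric IV with $P=4Q''+Q^2$. Locally every function $P$ has this form.

\smallskip
{\bf Rank one.} Here $R_0$ has type I with $n=3$ or type III with $n=4$, and $\g=\Real E$. Take a local section of the holonomy bundle of an adapted frame. Then $\Gamma=\omega E$, where $\omega=\omega_g$ and $g=(e,e)$. Write $e=e^pp+e^qq+e^bb+e^TT$, omitting $e^b$ if $n=3$. By \eqref{eigen}, the vanishing of the torsion means that
\begin{equation}\label{rankone}
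de^p=de^b=0,\qquad de^q=-2\omega\wedge e^q,\qquad de^T=-k\omega\wedge e^T.
\end{equation}
So locally $e^p=dv$ and $e^b=dz$. By the Frobenius theorem, $e^T$ and $e^q$ are positive multiples of differentials $dt$ and $du$. Changing the frame by $\exp(sE)$ for a suitable function $s$, we achieve $e^T=dt$. Write $e^q=e^{2G}du$. Now \eqref{rankone} says that $\omega\wedge dt=0$ and $(dG+\omega)\wedge du=0$. Hence $G=G(t,u)$ and $\omega=-\partial_tG\,dt$. These are the structures ${\rm I}_0$ and ${\rm III}_0$. The function $\partial_t\partial_uG$ has no zeros, because $F$ has none.

Conversely, for any such $G$ these forms satisfy \eqref{rankone}. The curvature $d\omega\otimes E$ equals $aR_0$ for a function $a$ without zeros. So \eqref{rec} holds with $\theta=d\ln|a|-w\omega$. \qed

\medskip

{\bf Proof of Proposition \ref{PropWeight}.}
Let $g\in c$. By Theorem \ref{ThHol}, the form $\theta+w\omega_g$ is closed. The metric $h=e^{2f}g$ satisfies $\theta=-w\omega_h$ exactly when $w\,df=\theta+w\omega_g$. \qed

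\section{The local equivalence problem}\label{sec:equiv}

We need the Ricci tensor $\Ric(Y,Z)=\tr(X\mapsto R_0(X,Y)Z)$ of \eqref{model}. Since $\tr S=0$ and $Sb=(1-k)p$, we have
$$\tr\big(X\mapsto A(X)Z\big)=(n+1-k)\alpha(Z),\qquad \tau(A(Y)Z)=k\alpha(Y)\tau(Z)+\tau(Y)\alpha(Z).$$
Therefore
\begin{equation}\label{ricci}
\Ric=(n-k)\,\tau\otimes\alpha-k\,\alpha\otimes\tau,\qquad \Ric^{\rm sym}=(n-2k)\,\alpha\,\tau.
\end{equation}

{\bf Proof of Theorem \ref{ThEquiv}.}
Let $\varphi$ be a local isomorphism with connected domain. We use it to regard all objects with a tilde as objects on the first manifold. The recurrence forms agree, so \eqref{thetah} gives $\tilde y\,d\tilde t=y\,dt$. Hence $\tilde h=\sigma h$ for a constant $\sigma>0$. The forms $d\tilde t$ and $dt$ have the same kernel $\Dd$. By \eqref{tauA}, both satisfy the equation $\nabla\nu=-k\omega_h\otimes\nu$, so their ratio is constant. Thus
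$$\tilde t=\lambda t+\lambda_0,\qquad\tilde y=\lambda^{-1}y.$$

Consider the family IV. Restricting $\tilde h=\sigma h$ to $\Dd$ gives $\sigma=\lambda^{-2}$. The mixed terms then give $\tilde z=\lambda^{-3}z+a(t)$ for a function $a$. The coefficient of $(dt)^2$ gives
$$2\lambda a'+\lambda ya+\lambda^2\tilde P(\tilde t)=\lambda^{-2}P(t).$$
This holds exactly when $a=0$ and $P(t)=\lambda^4\tilde P(\tilde t)$, which proves both implications for this family.

Consider the families I--III, and put $\eta=\alpha(e)=dy+(y^2+Q)dt$. Here $n\neq2k$, so \eqref{ricci} gives $\tilde\eta=\lambda^{-1}\eta$. This is the equality $Q(t)=\lambda^2\tilde Q(\tilde t)$. For the family III, identify the tangent spaces with $V$ by means of $e$. For $X,Y\in N$ and arbitrary $Z,Z'$ we have
$$h(R(X,Z)Y,Z')=dt(Z)\big(h(BX,Y)\,dt(Z')-h(X,Y)\,\eta(Z')\big).$$
Comparing with the same formula for the second structure, we get $\sigma h(BX,Y)=\lambda^2\tilde h(\tilde BX,Y)$. The differential of $\varphi$ induces on $N/N^\perp=W$ a map $\sqrt\sigma\,O$, where $O$ is an isometry. So $B=\lambda^2O^{-1}\tilde BO$.

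Conversely, if the conditions of the theorem hold, then
$$(\tilde t,\tilde y,\tilde v,\tilde z,\tilde x)=(\lambda t+\lambda_0,\ \lambda^{-1}y,\ \lambda^3v,\ \lambda z,\ \lambda Ox)$$
gives $\tilde h=\lambda^2h$ and $\tilde y\,d\tilde t=y\,dt$. Here $O=\id$ for I and II, and $z$ is absent for I.

It remains to show that two points of one structure with the same values of $t$ and $y$ are related by a local isomorphism. Apply the construction from the proof of Theorem \ref{ThLocal} to the structure \eqref{coframe} at a point $o$. Start with the frame dual to $e$, and give the new parameter the initial value $t(o)$. We obtain a local isomorphism onto a structure \eqref{coframe} with the same $R_0$ and some function $\hat Q$. It takes $o$ to a point with $\zeta\in\Real q$, and it preserves $t$ and $dt$ at $o$. By the first part of the proof, it has $\lambda=1$ and $\lambda_0=0$. So it preserves $y$, and $\hat Q=Q$. Thus $o$ is equivalent to the point $(t(o),y(o)q)$ of the same structure. \qed

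\medskip

For the family ${\rm III}_0$ the problem reduces to one on a surface.

\begin{prop}\label{PropIII0}
The structures ${\rm III}_0$ defined by $G$ and $\tilde G$ are locally isomorphic if and only if there is a local diffeomorphism $(t,u)\mapsto(\tilde t,\tilde u)$ such that
$$(d\tilde t,\ e^{2\tilde G}d\tilde u)=a\cdot(dt,\ e^{2G}du)\,C$$
for a positive function $a$ and a constant matrix $C\in{\rm GL}_2(\Real)$.
\end{prop}

\begin{proof}
The parallel vector fields are the constant combinations of $\partial_z$ and $\partial_v$. The $g$-duals of these two fields are $dt$ and $e^{2G}du$. An isomorphism acts linearly on the parallel fields, so it descends to the $(t,u)$-plane and satisfies the stated condition.

Conversely, extend the given map by $(z,v)=(\tilde z,\tilde v)\,C^{\sf T}$. Then $\tilde g=ag$, and $\partial_z,\partial_v$ are parallel for both connections. The difference $K^\nu$ of the connections therefore satisfies $\nu^\sharp\wedge\partial_z=\nu^\sharp\wedge\partial_v=0$. Hence $\nu=0$.
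\end{proof}

The connection induced on the $(t,u)$-plane has curvature $2F\otimes\id$, so its Ricci tensor is skew-symmetric. Such surface connections were described by Wong \cite{Wong64}. The coordinates $t,u$ found in the rank one case above are those of Derdzinski's normal form for them \cite{Der}.

\medskip

Let us compare the family IV with its description in \cite{DGS}. There it is written as
$$g=2dv\,du+(dx)^2+\big(avx+\tfrac1{12}a^2x^4-\tfrac13a'x^3+a_1x\big)(du)^2,\qquad\omega_g=ax\,du,$$
with two functions $a(u)\neq0$ and $a_1(u)$. The equivalences are stated there to form a four-dimensional group, which takes constant functions $a$ to constant functions. However, the substitution $u=t$, $x=y$, $v=z+\frac12\int P\,dt$ brings the metric IV to this form with $a=1$. So by Theorem \ref{ThLocal} every pair $(a,a_1)$ is equivalent to one with $a=1$, and that group does not contain all equivalences. The missing ones rescale $g$ by a non-constant function of $u$. For $a>0$ our metric and coordinates are
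$$h=a^{4/5}g,\qquad dt=a^{3/5}du,\qquad y=a^{2/5}x-\tfrac25a^{-8/5}a'.$$

\section{Conformally flat, Einstein-Weyl and homogeneous structures}\label{sec:special}

{\bf Proof of Corollary \ref{CorSpecial}.}
1. For $n\geq4$, the conformal curvature tensor of $c$ vanishes at a point if and only if
$$R(X,Y)=K^{C(X)}_Y-K^{C(Y)}_X$$
for a linear map $C:V\to V^*$. For types I and II we have $S=0$, and this holds with $C(X)=-\tau(X)\alpha$. A tensor of this form satisfies $(R(X,Y)X,Y)=0$ whenever $X,Y$ span a totally isotropic plane. For type III, the vectors $X=q+b$ and $Y=T-p$ span such a plane, and
$$(R_0(X,Y)X,Y)=(EX,Y)=-2.$$

2. The Einstein-Weyl condition says that $\Ric^{\rm sym}$ is proportional to the metric. By \eqref{ricci}, $\Ric^{\rm sym}$ has rank at most two. So the condition holds exactly when $n=2k$, that is, for IV and ${\rm III}_0$.

3. We use Theorem \ref{ThEquiv}. For the family IV, the function $z/y^3$ is preserved by all local isomorphisms, so no open set is locally homogeneous. Let a structure from I--III be locally homogeneous. The condition $y=0$ is invariant, so $y$ has no zeros. Compare points with the same value $t_0$ of $t$ and with nearby values of $y$. For all $\lambda$ near $1$ we find that $Q(t_0)=\lambda^2Q(t_0)$ and that $B$ is conjugate to $\lambda^2B$. Hence $Q=0$ and $B$ is nilpotent.

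For the converse we need an isometry $O$ with $OB=\lambda^2BO$, for every $\lambda\neq0$. A nilpotent self-adjoint operator is an orthogonal sum of Jordan blocks with bases $x_1,\dots,x_d$ such that $Bx_1=0$, $Bx_i=x_{i-1}$ for $i>1$, and $(x_i,x_j)=\pm\delta_{i+j,d+1}$. On such a block put $Ox_i=\lambda^{d+1-2i}x_i$. \qed

\section{Weyl structures with second-order recurrent curvature tensor}\label{sec:second}

{\bf Proof of Theorem \ref{ThSecond}.}
For $o\in M$ let $\Ee_o$ be the span of $R_o$ and of the tensors $\nabla_XR$, $X\in T_oM$. Along any curve with a parallel frame $X_1,\dots,X_n$, equation \eqref{rec2} is a linear system of ordinary differential equations with scalar coefficients for $R,\nabla_{X_1}R,\dots,\nabla_{X_n}R$. Hence $\Ee$ is a parallel subbundle of the bundle of algebraic curvature tensors.

Suppose that $\Ee$ is a line bundle. Then $R$ and $\nabla R$ have no common zeros, so the set where $R\neq0$ is dense. On this set \eqref{rec} holds. The scalar part is a parallel map on $\Ee$ that is non-zero somewhere, so $F\neq0$ wherever $R\neq0$. The theorem follows in this case. We therefore assume that $\dim\Ee_o\geq2$ and derive a contradiction.

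Consider a point where $F\neq0$. The Ricci identity and the derivative of the second Bianchi identity give
$$R(X,Y)\cdot R=\big(\Theta(X,Y)-\Theta(Y,X)\big)R,\qquad\Theta(X,\cdot)\wedge R=0.$$
By Proposition \ref{PropSemi}, $\Theta\neq0$ at this point. By Lemmas \ref{LemAlg} and \ref{LemModel}, $R$ is one of the tensors \eqref{model} there, and
\begin{equation}\label{skewTheta}
\Theta(X,Y)-\Theta(Y,X)=-wF(X,Y).
\end{equation}

\smallskip
{\bf Case 1.} Suppose that $R$ has rank at least two at some point $o$ with $F_o\neq0$. Then $\Theta_o=\beta\otimes\tau$, and $\beta|_D=-w\alpha$ by \eqref{skewTheta}. Let $\Psi:V\to\Ee_o/\Real R$ be the surjection $X\mapsto\nabla_XR$. The Ricci identity for $\nabla R$ gives
$$R(X,Y)\cdot\Psi Z=\Psi\big(R(X,Y)Z+\Theta(Y,Z)X-\Theta(X,Z)Y\big).$$
Taking $X\in N$, $Y=q$ and $Z=T$, we get $\Psi|_N=0$. Taking $X=q$ and $Y=T$, we get
\begin{equation}\label{EPsi}
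E\cdot\Psi q=l\,\Psi q,\qquad E\cdot\Psi T=(k+w)\Psi T+\beta(T)\Psi q.
\end{equation}

By \eqref{eigen}, the eigenvalues of $E$ are non-negative, those of $\ad_E$ are at most $l$, and $\ker E\subset N$. Let $R'\neq0$ be an algebraic curvature tensor with $E\cdot R'=jR'$. If $EX=aX$ and $EY=a'Y$, then
$$[E,R'(X,Y)]=(j+a+a')R'(X,Y).$$
So $j\leq l$. If $j=l$, then $R'(X,Y)\neq0$ for some $X,Y\in\ker E$.

Since $k+w>l$, equations \eqref{EPsi} show that $\Psi T\in\Real\Psi q$. Thus $\Ee_o$ is spanned by $R$ and a tensor $R'$ with $j=l$. Write $\nabla R=\nu\otimes R+\mu\otimes R'$ at $o$. Then $\mu\neq0$ and $\mu|_N=0$. Choose $X,Y\in\ker E$ with $R'(X,Y)\neq0$, and $Z$ with $\mu(Z)=1$. The second Bianchi identity for $Z,X,Y$ gives $R'(X,Y)\in\g$. This element is an eigenvector of $\ad_E$ with eigenvalue $l$. But by \eqref{onN} the eigenvalues of $\ad_E$ on $\g$ are $0$ and $-\frac l2$, a contradiction.

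\smallskip
{\bf Case 2.} Suppose that $R$ has rank one wherever $F\neq0$, and work near such a point $o$. Then $n\in\{3,4\}$, $w=n$, and $R=F\otimes E$ for a field of endomorphisms $E$ of rank two with kernel $N=\ker F$.

Identify the fibres of $\Ee$ with $\Ee_o$ by radial parallel transport. By the definition of $\Ee$, the map $(s,o')\mapsto sR_{o'}\in\Ee_o$ is a submersion at $(1,o)$. So the tensors of rank at most one fill an open subset of $\Ee_o$, and hence all of $\Ee_o$. The elements of such a linear space have a common factor, here either $F$ or $E$.

If $F'\otimes E$ satisfies the Bianchi identity, then $F'(Z,X)EY=F'(Z,Y)EX$ for $Z\in N$. Since $E$ has rank two, $N\subset\ker F'$, so $F'\in\Real F$. As $\dim\Ee_o\geq2$, the common factor must be $F$. If $F\otimes E'$ satisfies the Bianchi identity, then $E'N=0$, so $E'\in\Real E+\wedge^2N^\perp=\Real E+\Real\Phi$. The same holds at all nearby points, and we obtain
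$$\nabla R=\nu\otimes R+\mu\otimes F\otimes\Phi,\qquad\text{that is,}\qquad\nabla F=\nu\otimes F,\quad\nabla E=\mu\otimes\Phi,$$
where $\mu$ has no zeros.

By Lemma \ref{LemModel}, $d\nu=-nF$. So we may choose the local metric $g$, which is used to define $\Phi$ and $\mu$, in such a way that $\nu=-n\omega$ with $\omega=\omega_g$. Then $\nabla\Phi=(2-n)\omega\otimes\Phi$. By the second Bianchi identity, $\omega$ and $\mu$ vanish on $N$. The component of \eqref{rec2} along $F\otimes\Phi$ is
\begin{equation}\label{nablamu}
\nabla_X\mu=(2n-2)\,\omega(X)\mu+n\,\mu(X)\omega.
\end{equation}
We show that this equation is inconsistent.

For a 1-form $\chi$ vanishing on $N$ and any vector $Y$, we have $\chi\wedge F(Y,\cdot)=\chi(Y)F$. Choose a vector field $Z$ with $F(Z,\cdot)=\mu$, and put $\rho=\omega(Z)$. Then
$$\mu(Z)=0,\qquad \omega\wedge\mu=\rho F,\qquad d\mu=(n-2)\rho F.$$
Compute $R(Z,Y)\cdot\mu=-\mu(Y)\,\mu\circ E$ by differentiating \eqref{nablamu}. The result is
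$$-\mu\circ E=(2n-2)(\mu-n\rho\,\omega)+n\big((n-2)\rho\,\omega+\nabla_Z\omega\big),$$
or
\begin{equation}\label{nablaZomega}
\nabla_Z\omega=n\rho\,\omega-\tfrac1n\big((2n-2)\mu+\mu\circ E\big).
\end{equation}
Next, $F(\nabla_XZ,\cdot)=(3n-2)\omega(X)\mu+n\mu(X)\omega$. The exterior product with $\omega$ gives $\omega(\nabla_XZ)=(3n-2)\rho\,\omega(X)$. Also $(\nabla_X\omega)(Z)=(\nabla_Z\omega)(X)-\mu(X)$. Therefore
\begin{equation}\label{drho}
d\rho=(4n-2)\rho\,\omega-\tfrac1n\big((3n-2)\mu+\mu\circ E\big).
\end{equation}

Suppose that $\mu\circ E=j\mu$ on an open set, where $j\in\{1,2\}$. Put $\kappa=(3n-2+j)/n>0$. Then $d\rho=(4n-2)\rho\,\omega-\kappa\mu$, and the exterior derivative of this equation is
$$(4n-2+3n\kappa)\rho F=0.$$
So $\rho=0$, and then $\mu=0$, a contradiction. For $n=4$ we always have $\mu\circ E=2\mu$, so this dimension is settled.

Let $n=3$. On the plane of 1-forms vanishing on $N$, the map $\pi\chi=\chi\circ(E-\id)$ is a projection of rank one. Put $\beta=\pi\mu$. By the previous paragraph, it suffices to prove that $\beta\wedge\mu=0$, that is, $\beta(Z)=0$. Define $\sigma$ by $\omega\wedge\beta=\sigma F$, and put $r=\mu(\mu^\sharp)$. From \eqref{nablamu} we get
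$$\nabla_X\beta=4\omega(X)\beta+\mu(X)\big(3\pi\omega+\mu\circ\Phi\big).$$
Since $\tr\pi=1$, we have $\mu\wedge\pi\omega=\mu\wedge\omega-\beta\wedge\omega=(\sigma-\rho)F$. Since $\mu\circ\Phi=-F(\mu^\sharp,\cdot)$, we have $\mu\wedge(\mu\circ\Phi)=-rF$. Hence
$$d\beta=(7\sigma-3\rho-r)F.$$
Equation \eqref{drho} now reads $d\rho=10\rho\,\omega-\frac83\mu-\frac13\beta$, and its exterior derivative gives
\begin{equation}\label{constraint}
105\rho+3\sigma+r=0.
\end{equation}
Along $Z$ we have $\nabla_Z\mu=4\rho\mu$, $\nabla_Z\beta=4\rho\beta$, $\nabla_ZF=-3\rho F$ and $\nabla_Zg=-2\rho g$. By \eqref{nablaZomega}, $\nabla_Z\omega=3\rho\,\omega-\frac53\mu-\frac13\beta$. It follows that
$$Z\rho=10\rho^2-\tfrac13\beta(Z),\qquad Z\sigma=10\rho\sigma+\tfrac53\beta(Z),\qquad Zr=10\rho r.$$
Applying $Z$ to \eqref{constraint}, we obtain $-30\beta(Z)=0$, as required. \qed

\end{document}
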